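# A Short Proof of the Connection between Scalar and Circular-shift Linear Network Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang, Sun, Li, Yang and Long proved that, when $L$ is a prime with primitive root 2, a scalar linear solution over $\mathrm{GF}(2^{L-1})$ on a general network induces an $(L-1,L)$ circular-shift linear solution of degree $\frac{L-1}{2}$, with explicit decoding matrices. We give a short, self-contained proof of this theorem, for the same encoders and decoders. Multiplying each transmitted binary sequence by a single eigenvector of the cyclic permutation matrix turns the circular-shift code into the scalar code, edge by edge. The correctness of the decoder then follows by comparing coordinates in a basis. The proof needs no diagonalization, no transfer matrix and no decomposition of a ring.

## I. Introduction

Let each edge of a network carry a block of $L$ bits. In scalar linear network coding (LNC), a node treats its incoming blocks as elements of a finite field and has to multiply in that field. In *circular-shift* LNC, a node only rotates blocks and adds them bit-wise, which is cheaper.

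Codes built from these two operations were shown to exist for multicast in [2] and for distributed storage in [3]. Tang, Sun, Li, Yang and Long [1, Theorem 4] then showed how to obtain them from scalar codes on any acyclic network. If $L$ is a prime with primitive root 2, a scalar solution over $\mathrm{GF}(2^{L-1})$ yields a circular-shift solution with one redundant bit per edge. Their proof diagonalizes all local encoding kernels by a Vandermonde matrix, substitutes the result into the transfer matrix formula, and permutes the product into $L$ diagonal blocks. It handles $L-1$ of the blocks by conjugacy and removes the last one by a further matrix identity. The extensions to odd block lengths [4] and to $\mathrm{GF}(p)$ [5], both for multicast networks, also rest on diagonalization.

Natarajan and Joy [6] gave a more conceptual treatment for general networks. They take an ideal of a group algebra as the alphabet, and lower the degree by adding elements of its annihilator to the coefficients. Solutions are obtained from the semisimple decomposition of the algebra and from results of Connelly and Zeger [7] on codes over modules. A related construction, based on the Chinese remainder theorem, is due to Shum and Hou [8]. In both works the coded blocks are confined to an ideal. The zero-padded blocks of [1] lie in no proper ideal, since they include unit vectors, so a further step is needed to reach the code and decoder of [1].

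In this paper we prove the theorem of [1] directly. The proof consists of two observations about the vector $\mathbf a=[1~\alpha~\cdots~\alpha^{L-1}]^T$, where $\alpha$ is a primitive $L^{th}$ root of unity:

- If the edges carry blocks $\mathbf m_e$ under the circular-shift code, then the field elements $\mathbf m_e\mathbf a$ obey the scalar code.
- The last stage of the decoder of [1] maps a block $\mathbf y$ to the coordinates of $\mathbf y\mathbf a$ in the basis $\alpha,\ldots,\alpha^{L-1}$.

The algebra behind these observations is not new. Computing modulo $x^L-1$ and reducing modulo $1+x+\cdots+x^{L-1}$ at the end is the technique of Blaum and Roth [9] for array codes. It is also the "ghost bit", or redundant, representation of finite fields [10], [11]. The closest recent statement is Proposition 1 of Chen, Li, Zhai and Sun [12], used there for rank-metric codes: padding, shifting and then reducing modulo a divisor of $x^L-1$ realizes multiplication in the quotient ring (see also [5]). The principle that homomorphisms preserve linear network codes is used in [7]. Our contribution is only the proof, which applies this representation edge by edge to the code of [1], so that the machinery above is not needed.

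Section II sets up the model and the eigenvector identity. Section III states and proves the theorem, and Section IV concludes. The two standard facts on finite fields that we need are proved in the Appendix.

## II. Preliminaries

### A. Linear Network Codes

We use the model of [1]. A *general network* is a finite directed acyclic multigraph with a set $S$ of sources, which have no incoming edges, and a set $T$ of receivers. We write $\mathrm{In}(\cdot)$ and $\mathrm{Out}(\cdot)$ for the incoming and outgoing edges of a node or a set of nodes. One source data unit is generated for each edge in $\mathrm{Out}(S)$. Receiver $t$ demands those indexed by $\mathrm{Out}(S_t)$, for a given $S_t\subseteq S$, and $\omega_t=|\mathrm{Out}(S_t)|$. Brackets such as $[\mathbf m_d]_{d\in\mathrm{In}(t)}$ denote column-wise juxtaposition, $\mathbf I_n$ is the identity matrix of size $n$, and $\otimes$ is the Kronecker product.

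In a *scalar linear code* $(k_{d,e})$ over a finite field, each edge $e$ carries a field element $z_e$. For $e\in\mathrm{Out}(S)$, this is the source data unit itself. For an edge $e$ leaving a non-source node $v$,

$$z_e=\sum_{d\in\mathrm{In}(v)}z_d\,k_{d,e}. \tag{1}$$

As the network is acyclic, (1) determines every $z_e$ from the source data units. The code is a *solution* if each receiver $t$ has a decoding matrix $\mathbf D_t$ such that, for all values of the source data units,

$$[z_d]_{d\in\mathrm{In}(t)}\,\mathbf D_t=[z_e]_{e\in\mathrm{Out}(S_t)}. \tag{2}$$

In an *$(L',L)$-fractional linear code* $(\mathbf K_{d,e})$ over $\mathrm{GF}(2)$, the source data units $\mathbf m'_e$ are binary row vectors of length $L'$, and each edge carries a binary row vector $\mathbf m_e$ of length $L$. A source computes its outgoing vectors linearly from its own data units. For an edge $e$ leaving a non-source node $v$,

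$$\mathbf m_e=\sum_{d\in\mathrm{In}(v)}\mathbf m_d\,\mathbf K_{d,e},$$

where the *local encoding kernels* $\mathbf K_{d,e}$ are $L\times L$ binary matrices. The code is a *solution* if each receiver $t$ has a binary decoding matrix that maps $[\mathbf m_d]_{d\in\mathrm{In}(t)}$ to $[\mathbf m'_e]_{e\in\mathrm{Out}(S_t)}$ for all values of the source data units.

In [1], both decoding conditions are written as matrix identities in the global encoding kernels. The two forms are equivalent, since two matrices are equal exactly when they act alike on every row vector.

### B. Cyclic Permutation Matrices

Let $\mathbf C_L$ be the $L\times L$ binary matrix with ones exactly in the positions $(i,\,i+1 \bmod L)$, $0\le i\le L-1$. Then $\mathbf m\mathbf C_L$ is the row vector $\mathbf m$ rotated one place to the right. Let $\mathcal C_\delta$ be the set of sums of at most $\delta$ of the matrices $\mathbf I_L,\mathbf C_L,\ldots,\mathbf C_L^{L-1}$.

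**Lemma 1.** Let $\alpha$ lie in an extension of $\mathrm{GF}(2)$ and satisfy $\alpha^L=1$. Put $\mathbf a=[1~\alpha~\cdots~\alpha^{L-1}]^T$. For every binary polynomial $g(x)$,

$$g(\mathbf C_L)\,\mathbf a=g(\alpha)\,\mathbf a. \tag{3}$$

*Proof.* We have $\mathbf C_L\mathbf a=[\alpha~\cdots~\alpha^{L-1}~1]^T=\alpha\mathbf a$. Hence $\mathbf C_L^j\mathbf a=\alpha^j\mathbf a$ for all $j\geq 0$, and (3) follows by summing. ∎

## III. From Scalar LNC to Circular-Shift LNC on a General Network

**Definition 2** ([1]). An $(L',L)$-fractional linear code, or solution, is called a *circular-shift* linear code, or solution, *of degree $\delta$* if all its local encoding kernels belong to $\mathcal C_\delta$.

**Example.** Let $L=3$ and $\alpha^2+\alpha+1=0$. Suppose that a relay receives $z_1,z_2\in\mathrm{GF}(4)$ from a source and sends $z_3=z_1+z_2$ and $z_4=z_1+\alpha z_2$ to a receiver. The receiver decodes by $z_1=\alpha^2z_3+\alpha z_4$ and $z_2=\alpha z_3+\alpha z_4$.

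Now replace $\alpha$ by $\mathbf C_3$, and pad the data units $[1~0]$ and $[1~1]$ to $\mathbf m_1=[0~1~0]$ and $\mathbf m_2=[0~1~1]$. The relay sends $\mathbf m_3=[0~0~1]$ and $\mathbf m_4=[1~1~1]$, and the receiver computes

$$\mathbf m_3\mathbf C_3^2+\mathbf m_4\mathbf C_3=[1~0~1],\qquad \mathbf m_3\mathbf C_3+\mathbf m_4\mathbf C_3=[0~1~1].$$

The second block is $\mathbf m_2$. The first is not $\mathbf m_1$, but it represents the same field element, as $[1~0~1]\mathbf a=1+\alpha^2=\alpha=\mathbf m_1\mathbf a$. In both blocks, adding the leading bit to the other two returns the source data unit. ∎

From now on, $L$ is a prime with primitive root 2, that is, 2 has multiplicative order $L-1$ modulo $L$. We fix a primitive $L^{th}$ root of unity $\alpha$ over $\mathrm{GF}(2)$. The following standard facts also underlie the construction in [1].

**Lemma 3.**

a) The elements $\alpha,\alpha^2,\ldots,\alpha^{L-1}$ form a basis of $\mathrm{GF}(2^{L-1})$ over $\mathrm{GF}(2)$, and their sum is 1.

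b) Each element of $\mathrm{GF}(2^{L-1})$ equals $g(\alpha)$ for exactly one binary polynomial $g(x)$ of degree less than $L$ with at most $\frac{L-1}{2}$ nonzero terms.

*Proof.* See the Appendix. ∎

**Notation.** When a field element is written as $g(\alpha)$, the polynomial $g(x)$ is the one given by Lemma 3.b). The same applies entry-wise to a matrix $\mathbf D(\alpha)$, and $\mathbf D(\mathbf C_L)$ is the block matrix in which each entry $g(\alpha)$ is replaced by $g(\mathbf C_L)$. Put

$$\tilde{\mathbf I}_L=\begin{bmatrix}1~\cdots~1\\ \mathbf I_{L-1}\end{bmatrix},\qquad \mathbf b=[\alpha~\alpha^2~\cdots~\alpha^{L-1}]^T.$$

By Lemma 3.a), the entries of $\mathbf b$ sum to 1, so

$$\tilde{\mathbf I}_L\,\mathbf b=\mathbf a. \tag{4}$$

The construction of [1] turns a scalar linear code $(g_{d,e}(\alpha))$ over $\mathrm{GF}(2^{L-1})$ into an $(L-1,L)$-fractional linear code as follows:

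- each edge $e\in\mathrm{Out}(S)$ carries $\mathbf m_e=[0~\mathbf m'_e]$;
- the local encoding kernels are $\mathbf K_{d,e}=g_{d,e}(\mathbf C_L)$.

**Theorem 4** ([1, Theorem 4]). On a general network, let $(g_{d,e}(\alpha))$ be a scalar linear solution over $\mathrm{GF}(2^{L-1})$, with decoding matrix $\mathbf D_t(\alpha)$ at each receiver $t$. Then $(\mathbf K_{d,e})$ is an $(L-1,L)$ circular-shift linear solution of degree $\frac{L-1}{2}$, and a decoding matrix for $t$ is

$$\mathbf D_t(\mathbf C_L)\,(\mathbf I_{\omega_t}\otimes\tilde{\mathbf I}_L). \tag{5}$$

*Proof.* Each $\mathbf K_{d,e}$ lies in $\mathcal C_{(L-1)/2}$ by the choice of $g_{d,e}(x)$.

Fix any source data units, and put $z_e=\mathbf m_e\mathbf a$ for every edge $e$. For an edge $e$ leaving a non-source node $v$, (3) gives

$$z_e=\sum_{d\in\mathrm{In}(v)}\mathbf m_d\,g_{d,e}(\mathbf C_L)\,\mathbf a=\sum_{d\in\mathrm{In}(v)}z_d\,g_{d,e}(\alpha).$$

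This is (1). So the $z_e$ are symbols transmitted by the scalar solution, and they satisfy (2).

Fix a receiver $t$ and an edge $e\in\mathrm{Out}(S_t)$, and let $h_d(\alpha)$, $d\in\mathrm{In}(t)$, be the entries in column $e$ of $\mathbf D_t(\alpha)$. The corresponding output of the decoder (5) is $\mathbf r=\sum_d\mathbf m_d\,h_d(\mathbf C_L)\,\tilde{\mathbf I}_L$, and

$$\mathbf r\,\mathbf b\overset{(4)}{=}\sum_d\mathbf m_d\,h_d(\mathbf C_L)\,\mathbf a\overset{(3)}{=}\sum_d z_d\,h_d(\alpha)\overset{(2)}{=}z_e=[0~\mathbf m'_e]\,\mathbf a=\mathbf m'_e\,\mathbf b.$$

The vectors $\mathbf r$ and $\mathbf m'_e$ are binary, and the entries of $\mathbf b$ are linearly independent over $\mathrm{GF}(2)$. Hence $\mathbf r=\mathbf m'_e$. ∎

The vector $\mathbf a$ is one column of the Vandermonde matrix used in [1], and the proof shows why the other $L-1$ columns can be dropped. The decoder output is binary, so the single field element $\mathbf r\mathbf b$ already determines it. There is no need to follow the conjugate codes $(g_{d,e}(\alpha^j))$, or the code $(g_{d,e}(1))$, which need not be a solution.

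The map $\mathbf m\mapsto\mathbf m\mathbf a$ is also applied to all blocks, and is never inverted on an ideal. The proof therefore needs no identification of a subcode with the field, and no conversion between source encoders.

## IV. Concluding Remarks

The connection between scalar and circular-shift LNC found in [1] follows from the two identities $\mathbf C_L\mathbf a=\alpha\mathbf a$ and $\tilde{\mathbf I}_L\mathbf b=\mathbf a$, together with the fact that the entries of $\mathbf b$ form a basis. The argument covers arbitrary demands on any acyclic network, and gives the degree bound and the decoding matrices of [1] unchanged.

The hypothesis on $L$ enters only through Lemma 3. Moreover, part b) of that lemma serves only to name the polynomials and to bound the degree. Decoding is correct for any binary polynomials that take the required values at $\alpha$.

## Appendix: Proof of Lemma 3

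a) Since $L$ divides $2^{L-1}-1$, we have $\alpha^{2^{L-1}}=\alpha$, so $\alpha\in\mathrm{GF}(2^{L-1})$. From $(1+\alpha)(1+\alpha+\cdots+\alpha^{L-1})=1+\alpha^L=0$ and $\alpha\ne1$, we get $\alpha+\cdots+\alpha^{L-1}=1$.

A binary linear relation among $\alpha,\ldots,\alpha^{L-1}$, divided by $\alpha$, reads $c(\alpha)=0$ for a binary polynomial $c(x)$ of degree at most $L-2$. As $c(x^2)=c(x)^2$, this polynomial vanishes at $\alpha^{2^j}$ for $0\le j\le L-2$. These $L-1$ roots are distinct because 2 has order $L-1$ modulo $L$, so $c(x)=0$. The $L-1$ elements are thus linearly independent, and form a basis.

b) By a), a given field element equals $g(\alpha)$ for exactly two binary polynomials of degree less than $L$, one for each value of the constant term. Adding $1+x+\cdots+x^{L-1}$, which vanishes at $\alpha$, exchanges the two and complements every coefficient. Their numbers of nonzero terms therefore add up to the odd number $L$, so exactly one of them has at most $\frac{L-1}{2}$. ∎

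## References

[1] H. Tang, Q. T. Sun, Z. Li, X. Yang, and K. Long, "Circular-shift linear network coding," *IEEE Trans. Inf. Theory*, 2019. arXiv:1707.02163.

[2] A. Keshavarz-Haddad and M. A. Khojastepour, "Rotate-and-add coding: A novel algebraic network coding scheme," in *Proc. IEEE Inf. Theory Workshop*, 2010.

[3] H. Hou, K. W. Shum, M. Chen, and H. Li, "BASIC codes: Low-complexity regenerating codes for distributed storage systems," *IEEE Trans. Inf. Theory*, 2016.

[4] Q. T. Sun, H. Tang, Z. Li, X. Yang, and K. Long, "Circular-shift linear network codes with arbitrary odd block lengths," *IEEE Trans. Commun.*, 2019. arXiv:1806.04635.

[5] S. Jin, Z. Zhai, Q. T. Sun, and Z. Li, "Circular-shift-based vector linear network coding and its application to array codes," arXiv:2412.17067, 2024.

[6] L. P. Natarajan and S. K. Joy, "Permute & add network codes via group algebras," arXiv:2102.01519, 2021.

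[7] J. Connelly and K. Zeger, "Linear network coding over rings, Part II: Vector codes and non-commutative alphabets," *IEEE Trans. Inf. Theory*, 2018. arXiv:1608.01737.

[8] K. W. Shum and H. Hou, "Network coding based on byte-wise circular shift and integer addition," in *Proc. IEEE Int. Symp. Inf. Theory*, 2020. arXiv:2005.07336.

[9] M. Blaum and R. M. Roth, "New array codes for multiple phased burst correction," *IEEE Trans. Inf. Theory*, 1993.

[10] J. H. Silverman, "Fast multiplication in finite fields GF($2^N$)," in *Proc. CHES 1999*, LNCS 1717, pp. 122–134.

[11] H. Wu, M. A. Hasan, I. F. Blake, and S. Gao, "Finite field multiplier using redundant representation," *IEEE Trans. Comput.*, 2002.

[12] Z. Chen, Z. Li, Z. Zhai, and Q. T. Sun, "Quotient-linear MRD codes on circular-shift registers," arXiv:2612.05521, 2026.
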